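\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\val}{val}

\title{Identifying bubble-like subgraphs with any fixed number\\ of endpoints in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sites of variation in a pangenome graph are modelled by subgraphs, such as superbubbles and ultrabubbles, that meet the rest of the graph in two endpoints. These can now be found in linear time. The known algorithms depend on there being only two endpoints, and they do not see a site that has a second entrance or exit.

We remove this restriction. A \emph{$k$-bubble} is a tipless acyclic subgraph of a bidirected graph that has at most $k$ endpoints, is not a concatenation of smaller such subgraphs, and has no small acyclic part cut out of it. We prove that, for every fixed $k$, a graph with $n$ vertices and $m$ edges has only $O(n)$ $k$-bubbles, and that all of them can be listed deterministically in time $O(n+m)$.

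The algorithm is one instance of a general theorem, which says that finding all bubbles is no harder than checking one. Suppose that a notion of bubble is definable in monadic second-order logic, and that a single candidate with at most $k$ endpoints can be checked in linear time. Then all its occurrences that satisfy a condition on the components outside them can be listed in time linear in the input and the output. In place of the SPQR tree we use an unbreakable tree decomposition, and we show that at each node of it the endpoints of a bubble are confined to a window of constant size.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A pangenome graph represents many genomes at once, and places where the genomes differ appear in it as \emph{bubbles}. The standard notions are superbubbles in directed graphs \citep{onodera}, and snarls and ultrabubbles in bidirected graphs \citep{paten}. Each of them requires the site to be attached to the rest of the graph at exactly two vertices.

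This requirement is easily violated. One additional edge into the middle of a site gives it a third endpoint, and the site is then reported only as part of a larger one, if at all. For an extreme case, take two directed paths $a_1\dots a_N$ and $b_1\dots b_N$ between a common source and a common sink, and add all edges $a_ib_{i+1}$ and $b_ia_{i+1}$. The only ultrabubble is the whole graph, although the graph is a chain of small sites with at most four endpoints each.

This raises two questions. Can sites with up to $k$ endpoints be identified as quickly as sites with two? And does every new notion of bubble need an algorithm of its own?

\subsection{Existing bubble-finding algorithms}

Superbubbles can be computed in linear time \citep{gartner}. \citet{sena} gave linear-time algorithms for all snarls and all ultrabubbles. They traverse the SPQR tree, which encodes the 2-separators of a graph, and they decide acyclicity by computing feedback arcs. They point to the lack of a common methodology for the many notions of bubble, among them bibubbles \citep{li} and panbubbles \citep{bhat}, and they propose the SPQR tree as a basis for one. In their framework each notion is treated by its own analysis of the three kinds of tree node.

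Other linear-time algorithms for ultrabubbles orient the graph, when it has a tip or a cutvertex \citep{harviainen}, or pass to its double cover \citep{schmidt}. \citet{zisis} select the ultrabubbles from a given list of snarls, and \citet{kundjee} maintain superbubbles in a growing graph.

All of these results concern two endpoints. Larger boundaries of a special form occur in the bundles of \citet{rosen}. In compiler design, convex subgraphs of a directed acyclic graph with few inputs and outputs are enumerated in polynomial time, with an exponent that grows with the size of the boundary \citep{bonzini}. We know of no linear or near-linear algorithm for bubbles with three or more endpoints.

\subsection{Contributions}

We answer both questions for every fixed $k$.

First, we extend ultrabubbles to $k$ endpoints and prove that a graph has only linearly many of the resulting \emph{$k$-bubbles}, although it has $\Theta(n^k)$ possible sets of endpoints. Second, we list all $k$-bubbles in deterministic linear time, in every bidirected graph and hence in every directed graph. Third, we obtain the algorithm from a framework that needs no case analysis for the individual notion. It takes a logical definition of the notion and a linear-time test for one candidate, and it returns a linear-time listing algorithm.

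Two limitations should be stated. The constants grow very quickly with $k$, and we make no claim of practicality. Also, our definition excludes subgraphs with \emph{holes}. A condition of this kind is necessary for a linear bound. For $k=2$ it affects only an ultrabubble that covers more than half of a tipless graph and has an acyclic complement (Proposition~\ref{prop:two}).

Several tools come from earlier work. Unbreakable tree decompositions are due to \citet{cyganbisection}, and we use the linear-time construction of \citet{korhonen}. Unbreakability has been combined with logic for model checking \citep{lokshtanov} and for connectivity queries \citep{pilipczuk}. Our minimality condition is a strict form of well-linkedness \citep{robertson,chalermsook}. Identifying the class of a subgraph by finitely many tests is the Myhill--Nerode method of \citet{fellows}, and listing solutions from a circuit follows \citet{amarilli}. The new steps are the counting argument of Lemma~\ref{lem:antichain}, the confinement of bubbles to windows in Lemma~\ref{lem:tame}, and the dynamic program built on it.

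\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes terminology and quotes known results. Section~\ref{sec:overview} states our theorems and sketches the proofs. Section~\ref{sec:bubbles} establishes basic properties of $k$-bubbles and counts them. Section~\ref{sec:framework} develops the framework, and Section~\ref{sec:algorithm} applies it to $k$-bubbles.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$ is fixed, and constants in $O(\cdot)$ may depend on it.

\subsection{Undirected graphs and connectivity}

Let $S$ be a set of nodes of a connected undirected graph. We call $S$ \emph{connected} if it induces a connected subgraph. Its \emph{boundary edges} are the edges with exactly one end in $S$. They determine $S$ up to complementation. The \emph{outside components} of $S$ are the components left after deleting $S$. If $S$ is connected, then the complement of each of its outside components is connected too.

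In a tree decomposition, an \emph{adhesion} is the intersection of two adjacent bags. The next theorem is the main result of \citet{korhonen}, applied with parameter $k+1$.

\begin{theorem}[\citealp{korhonen}]\label{thm:korhonen}
In deterministic linear time one can compute a tree decomposition of a graph $H$ whose adhesions have size at most $k$ and which has the following property. Suppose that $A\cup A'=V(H)$, that $|A\cap A'|\le k$, and that no edge joins $A\setminus A'$ to $A'\setminus A$. Then every bag has at most $k$ nodes in $A$ or at most $k$ nodes in $A'$.
\end{theorem}

An \emph{antichain} is a family of sets none of which contains another. The following theorem goes back to work of Knill; we use the formulation of \citet{tomon}.

\begin{theorem}[Knill; \citealp{tomon}]\label{thm:tomon}
For every $w$ there is a constant $c_w$ with the following property. If a family of subsets of an $N$-element set contains no antichain of $w$ sets with a common element, then it has at most $c_wN$ members.
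\end{theorem}

We also need a known consequence of the important separators of \citet{marx}.

\begin{lemma}[Anti-isolation]\label{lem:anti}
Let $\rho,y_1,\dots,y_N$ be nodes of a graph. Suppose that for every $j$ there is a connected set $W_j$ with at most $d$ boundary edges that contains $\rho$ and $y_j$, but no $y_i$ with $i\ne j$. Then $N\le(d+1)4^{d+1}$.
\end{lemma}
\begin{proof}
Add a node $t$ adjacent to all the $y_i$. Each $W_j$ is then the source side of a $\rho$-$t$ cut with at most $d+1$ edges. There are at most $4^{d+1}$ important $\rho$-$t$ cuts with at most $d+1$ edges, and each $W_j$ lies in the source side of one of them \citep[Chapter~8]{cyganbook}. That cut contains the edge $\{y_j,t\}$, and the bound follows.
\end{proof}

\subsection{Bidirected and biedged graphs}

Every vertex $v$ of a \emph{bidirected graph} has two \emph{sides} $v+$ and $v-$, and every edge joins two sides. We write $\hat x$ for the side opposite to $x$. A directed graph is the special case in which each edge $uv$ is written as $\{u+,v-\}$. The input is a bidirected graph $G$ with $n$ vertices and $m$ edges. We assume that $G$ is connected, since components can be treated one by one.

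We work in the \emph{biedged graph} $B$ of $G$ \citep{paten}. Its $2n$ nodes are the sides. Its \emph{outer} edges are the edges of $G$, and it has an \emph{inner} edge $\{v+,v-\}$ for every vertex $v$. Bidirected walks in $G$ correspond to \emph{alternating} walks in $B$, which use inner and outer edges in turn. A \emph{closed} alternating walk also alternates at the node where it closes.

A node is \emph{bare} if it meets no outer edge. Thus a vertex of $G$ is a tip exactly when one of its sides is bare. A \emph{cycloid} is a cycle of $B$ that alternates at every node, except possibly at one node where two outer edges meet. Loops and pairs of parallel edges count as cycles. These are the cycloids of \citet{sena}, and in a directed graph they are the directed cycles.

A \emph{region} is a nonempty connected set $X\subsetneq V(B)$ whose boundary edges are all inner edges. Its \emph{endpoints} are the nodes of
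\[
\partial X=\{x\in X:\hat x\notin X\}.
\]
A region is determined by its endpoints, and our algorithms report it by listing them. Two sides form a separable pair in the sense of \citet{paten} exactly when they are the endpoints of a region. The outside components of a region are regions.

The \emph{piece} of a node set $S$ is the subgraph induced by $S$, with the boundary edges of $S$ kept as dangling edges, called \emph{ports}. More generally, a piece is any graph with inner and outer edges and ports in which each node meets exactly one inner edge or inner port. A node with an outer port is not bare.

\section{Overview of our results and techniques}\label{sec:overview}

\subsection{Bubbles with $k$ endpoints}

\begin{definition}[$k$-bubbloid, $k$-bubble]\label{def:bubble}
A \emph{$k$-bubbloid} is a region $X$ with at most $k$ endpoints that is
\begin{enumerate}[nosep]
\item[(a)] \emph{tipless:} it contains no bare node, and
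\item[(b)] \emph{acyclic:} it contains no cycloid.
\end{enumerate}
It is a \emph{$k$-bubble} if it is also
\begin{enumerate}[nosep]
\item[(c)] \emph{minimal:} it is not the disjoint union of two regions with at most $|\partial X|$ endpoints each, and
\item[(d)] \emph{hole-free:} it has no \emph{hole}, that is, no outside component that is tipless, acyclic, and has fewer than half of the nodes of $B$.
\end{enumerate}
\end{definition}

For two endpoints, conditions (a)--(c) are the definition of an ultrabubble. Condition (d) rules out the regions obtained from a site by cutting unrelated small sites out of its interior. Without it, the count can be $n^{\Omega(k)}$. The $k$-bubbles are the building blocks of all hole-free $k$-bubbloids: each of these is a disjoint union of $k$-bubbles. Section~\ref{sec:basic} proves these three statements.

\begin{theorem}\label{thm:main}
For every fixed $k$, a bidirected graph has $O(n)$ $k$-bubbles, and they can all be listed in deterministic time $O(n+m)$.
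\end{theorem}

\subsection{A framework for bubble-like subgraphs}

To specify a notion of bubble, we first choose its \emph{obstructions}. These are the bare nodes and the cycloids, or the bare nodes only, or nothing. A node set is \emph{obstructed} if it contains an obstruction, and \emph{clean} otherwise. Given a set $R$ of \emph{roots}, a node set is \emph{anchored} if each of its outside components is obstructed or contains a root. For example, when bare nodes are obstructions, an outside component that reaches the end of a linear chromosome is obstructed. In a circular genome, a root can mark the origin.

We then choose a property $\mathcal P$ of the piece of a region. We call $\mathcal P$ \emph{testable} if it satisfies two conditions. It is definable in monadic second-order logic (MSO), with quantification over sets of nodes and sets of edges. And it can be decided in linear time for a single region with at most $k$ endpoints.

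\begin{theorem}\label{thm:framework}
Fix $k$, $r$, a choice of obstructions, and a testable property $\mathcal P$. There is a deterministic algorithm that, given $G$ and a nonempty set of at most $r$ roots, lists all clean anchored regions that have at most $k$ endpoints and satisfy $\mathcal P$. It runs in time $O(n+m+L)$, where $L$ is the number of these regions.
\end{theorem}

If $\mathcal P$ includes minimality in the sense of (c), then the output is always small.

\begin{theorem}\label{thm:count}
Fix $k$, $r$, and a choice of obstructions. For every set of at most $r$ roots, there are $O(n)$ minimal clean anchored regions with at most $k$ endpoints.
\end{theorem}

For instance, take the bare nodes as obstructions. Let $\mathcal P$ say that the region is minimal and that each of its edges lies on an alternating walk between two different ports. One search from each port checks the second condition, and Section~\ref{sec:algorithm} shows that minimality is testable. We obtain a linear-time algorithm for sites with $k$ endpoints that may contain cycles and inversions.

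\subsection{Techniques}

For Theorem~\ref{thm:count} we consider a large antichain of regions with a common node. We may assume that their boundaries form a sunflower with a uniform pattern. Minimality then forces each region to miss a node that all the others contain, which contradicts Lemma~\ref{lem:anti}. Theorem~\ref{thm:tomon} turns this into a linear bound.

For Theorem~\ref{thm:framework} we build a tree of nested connected \emph{clusters} with small boundaries. A cut with $k$ edges leaves all but a constant number of the children of a cluster on one side. If a region meets only a few children, its properties follow from theirs in constant time. The hard case is a region that contains all but a few children, because there are many such regions and each is large. This is the case for which \citet{sena} compute feedback arcs.

We show that for a clean anchored region, the missing children lie in a constant-size \emph{fringe} that depends only on the cluster. The other children form a \emph{core}, which needs to be examined only once. No algorithm for feedback sets is required, and so the argument applies to every testable property.

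\section{$k$-bubbles}\label{sec:bubbles}

\subsection{Basic properties}\label{sec:basic}

Detecting a cycloid in a general bidirected graph is at least as hard as detecting a triangle, but it takes linear time in a tipless graph \citep{sena}. It remains easy when a bounded number of ports is allowed.

\begin{lemma}[Cycloids and ports]\label{lem:cycloid}
A piece without bare nodes contains a cycloid if and only if it contains a closed alternating walk, or an alternating walk that enters and leaves the piece through the same port. Hence one can decide in linear time whether a piece with a bounded number of ports is obstructed.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Either kind of walk visits some node twice. A shortest subwalk that starts and ends at the same node is a cycle. It alternates at all its other nodes, and no node meets two inner edges. So it is a cycloid.

$(\Rightarrow)$ A cycloid that alternates everywhere is a closed alternating walk. Otherwise, start at the node where two outer edges meet, and follow an alternating walk that begins with the inner edge or port of that node. Since no node is bare, the walk can be extended until it leaves the piece. If it never leaves, it traverses some edge twice in the same direction, which gives a closed alternating walk. If it leaves through a port, follow it backwards from that port, go around the cycloid, and follow it forwards again.

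Alternating walks are the walks of a directed graph of linear size, whose vertices are the pairs consisting of a node and the kind of the next edge. After checking for bare nodes, it suffices to run one cycle test and one search per port in this graph.
\end{proof}

In particular, \emph{a region with one endpoint contains a bare node or a cycloid}. Indeed, if it has no bare node, a walk that enters it can be extended until it closes or leaves through the only port.

\begin{lemma}[Minimality and cuts]\label{lem:minimal}
A region $X$ is minimal if and only if the following holds for every partition of $X$ into nonempty sets $X_1,X_2$ that are joined only by inner edges. If $c$ edges join $X_1$ to $X_2$ and $b_i=|\partial X\cap X_i|$, then $c>\min(b_1,b_2)$.
\end{lemma}
\begin{proof}
The set $X_i$ has $b_i+c$ boundary edges. Thus both sets have at most $|\partial X|=b_1+b_2$ boundary edges exactly when $c\le\min(b_1,b_2)$. It remains to show that a partition satisfying this inequality can be made into one with two connected parts.

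The components of $X_1$ share the $c$ edges and the $b_1$ endpoints. So some component $Y$ meets $c'$ of these edges and contains at least $c'$ of these endpoints. Since $c'\le c\le b_2$, the partition $(Y,X\setminus Y)$ also satisfies the inequality. We may therefore assume that $X_1$ is connected. Now choose a component $Y'$ of $X_2$ in the same way. Every component of $X_2$ is adjacent to $X_1$, so both $Y'$ and $X\setminus Y'$ are connected.
\end{proof}

An \emph{ultrabubble} is a tipless acyclic region with two endpoints $x,y$ that contains no opposite sides $z,\hat z$ for which $\{x,z\}$ and $\{\hat z,y\}$ are separable \citep{paten,sena}.

\begin{proposition}[Two endpoints]\label{prop:two}
The ultrabubbles are exactly the minimal $2$-bubbloids. An ultrabubble is a $2$-bubble unless it contains more than half of the nodes and its complement is a $2$-bubbloid. In particular, the two notions agree in every graph that has a tip.
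\end{proposition}
\begin{proof}
A $2$-bubbloid $X$ has exactly two endpoints, say $x$ and $y$. Suppose that $X$ is the disjoint union of two regions with at most two endpoints each. In the notation of Lemma~\ref{lem:minimal} we have $c=b_1=b_2=1$. So, up to naming, the two regions have endpoints $\{x,z\}$ and $\{\hat z,y\}$, where $z,\hat z\in X$.

Conversely, let $z,\hat z\in X$, and let $X_1,X_2$ be regions with these endpoints. The symmetric difference $X\triangle X_1$ has the same boundary edges as $X_2$, and both sets contain $\hat z$. Hence $X\triangle X_1=X_2$. As $y\in X\cap X_2$, we get $y\notin X_1$. The connected set $X_1$ contains $x$ but neither $\hat x$ nor $y$, so $X_1\subseteq X$. Thus $X$ is the disjoint union of $X_1$ and $X_2$.

Finally, a hole cannot have just one endpoint. A hole of $X$ must therefore be the whole complement of $X$, and in that case $B$ has no bare node.
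\end{proof}

\begin{proposition}[Decomposition into $k$-bubbles]
Every hole-free $k$-bubbloid is a disjoint union of $k$-bubbles.
\end{proposition}
\begin{proof}
If $X$ is not minimal, split it into regions $X_1,X_2$ as in (c). Both are $k$-bubbloids. Since $b_2\ge c\ge1$, the region $X_2$ is adjacent to an outside component of $X$. Hence every outside component of $X_1$ contains an outside component of $X$, and so is not a hole. The same holds for $X_2$, and we finish by induction on $|X|$.
\end{proof}

Neither (c) nor (d) can be dropped from Theorem~\ref{thm:main}. A directed path has quadratically many hole-free $2$-bubbloids. For (d), take $N$ directed paths $s\,a_i\,b_i\,t$, and let $j=\lfloor(k-2)/2\rfloor$. Remove the two bare nodes, and remove $\{a_i+,b_i-\}$ for any $j$ indices $i$. What remains is a $k$-bubbloid with $2j+2$ endpoints. By Lemma~\ref{lem:minimal} it is minimal when $N>2j+1$, and there are $\binom Nj$ choices.

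\subsection{The number of minimal regions}

Fix a choice of obstructions and a set $R$ of at most $r$ roots. Let $\mathcal X$ be the family of minimal clean anchored regions with at most $k$ endpoints. We first make their complements connected.

\begin{lemma}[A common root]\label{lem:root}
One can add a node $\rho$ and edges at $\rho$ to $B$ so that, in the resulting graph $B^+$, the complement of every $X\in\mathcal X$ is connected and has at most $2k+r$ boundary edges.
\end{lemma}
\begin{proof}
Let $A$ be a smallest set of nodes that meets every obstruction, and join $\rho$ to all nodes of $A\cup R$. Every outside component of $X$ in $B$ meets $A\cup R$, so the complement of $X$ in $B^+$ is connected.

Obstructions are connected and $X$ is clean, so an obstruction that meets $X$ contains an endpoint of $X$. Thus $(A\setminus X)\cup\partial X$ also meets every obstruction. By the choice of $A$ we have $|A\cap X|\le k$. Hence at most $k+r$ of the new edges end in $X$.
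\end{proof}

The set $A$ is used only in the analysis and is never computed.

\begin{lemma}[Antichains are small]\label{lem:antichain}
There is a constant $w=w(k,r)$ such that $\mathcal X$ contains no antichain of $w$ regions with a common node.
\end{lemma}
\begin{proof}
Let $d=2k+r$ and $N=(d+1)4^{d+1}+1$. Suppose that $\mathcal X$ contains a sufficiently large antichain with a common node. Its members have distinct sets of boundary edges.

By the sunflower lemma \citep{erdos} and the pigeonhole principle, we can pass to a large subfamily $X_1,X_2,\dots$ of the following form. The boundary of $X_i$ consists of a common set of $z\ge0$ edges and of $p\ge1$ edges $e_i^1,\dots,e_i^p$ that lie on no other boundary in the subfamily. Moreover, each common edge has the same end inside every $X_i$.

For $i\ne j$, the edge $e_j^a$ has both ends in $X_i$ or neither. In the first case we say that it is \emph{inside} $X_i$. By Ramsey's theorem we can keep $N$ of the regions and find $I,J\subseteq\{1,\dots,p\}$ such that, for all $i<j$,
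\[
I=\{a: e_j^a\text{ is inside }X_i\},\qquad J=\{a: e_i^a\text{ is inside }X_j\}.
\]

Fix $i<j$ and partition $X_i$ into $X_i\cap X_j$ and $X_i\setminus X_j$. Both parts are nonempty. The edges between them are the boundary edges of $X_j$ with both ends in $X_i$. These are inner edges, and there are $|I|$ of them. The first part contains $z+|J|$ endpoints of $X_i$, and the second contains $p-|J|$. Lemma~\ref{lem:minimal}, applied to $X_i$ and symmetrically to $X_j$, gives
\[
|I|>\min(z+|J|,\;p-|J|),\qquad |J|>\min(z+|I|,\;p-|I|).
\]
If $|I|\le|J|$, the first inequality forces $|I|>p-|J|$. Otherwise the second forces $|J|>p-|I|$. In both cases $|I|+|J|>p$, so there is an index $a\in I\cap J$.

For this index, $e_j^a$ is inside $X_i$ for every $i\ne j$. Let $y_j$ be the end of $e_j^a$ that is not in $X_j$. Then $y_j$ lies in every $X_i$ except $X_j$. Let $W_j$ be the complement of $X_j$ in $B^+$. It contains $\rho$ and $y_j$, and it contains no $y_i$ with $i\ne j$. By Lemma~\ref{lem:root} it is connected and has at most $d$ boundary edges. This contradicts Lemma~\ref{lem:anti}.
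\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Theorem~\ref{thm:tomon} to the family $\mathcal X$ on the $2n$ nodes of $B$, using Lemma~\ref{lem:antichain}.
\end{proof}

\section{The framework}\label{sec:framework}

In this section we prove Theorem~\ref{thm:framework}. Constants may now also depend on $r$ and $\mathcal P$.

\subsection{Setup}

\paragraph{Reducing the degree.}
While some node $x$ carries more than two ends of outer edges, add an \emph{auxiliary} vertex $u$, move two of these ends to $u+$, and add the outer edge $\{x,u-\}$. In linear time this gives a biedged graph $H$ with $O(n+m)$ nodes and maximum degree three. We label each node with its sign, with whether it is auxiliary, and with whether it is a root.

The regions of $B$ correspond bijectively to the regions of $H$ that have no auxiliary endpoint. The correspondence preserves endpoints, bare nodes and alternating walks. By Lemma~\ref{lem:cycloid}, it therefore preserves being clean and being anchored.

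\paragraph{Types.}
We keep track of four properties of a labelled piece:
\begin{enumerate}[nosep]
\item[(P1)] it is connected;
\item[(P2)] it is obstructed;
\item[(P3)] it contains a root;
\item[(P4)] undoing the degree reduction turns it into a region that has at most $k$ endpoints and satisfies $\mathcal P$.
\end{enumerate}
Property (P4) is false if the reduction cannot be undone within the piece, for example because a port is outer or auxiliary. Undoing the reduction means contracting trees of auxiliary vertices, which is MSO-definable and takes linear time. Together with Lemma~\ref{lem:cycloid}, this shows that all four properties are MSO-definable and decidable in linear time on pieces with a bounded number of ports.

Let $b$ be a constant, to be fixed in Section~\ref{sec:windows}. Consider two pieces that have the same number of ports, at most $b$, numbered so that corresponding ports are of the same kind. A \emph{context} is a further piece, possibly empty, together with a way of gluing some of its ports to numbered ports of the same kind, so that at most $b$ ports remain in total. The two pieces are \emph{equivalent} if, in every context, the two results agree on (P1)--(P4). Since the properties are MSO-definable, there are finitely many equivalence classes \citep{courcelle}. We call them \emph{types}. The type of a piece determines (P1)--(P4), by the empty context.

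\begin{lemma}[Combining types]\label{lem:types}
Suppose that we are given the types of $d$ disjoint node sets, and we are told which of their ports are joined to each other. If their union has at most $b$ ports, then its type can be computed in time $O(d)$.
\end{lemma}
\begin{proof}
Fix one representative piece for each type. For every two different types with the same ports, fix a context that distinguishes them. These data have constant size and are part of the algorithm.

Replace the $d$ sets by their representatives, one at a time. No replacement changes the type of the union, because the remaining sets together with a context for the union form a context for the replaced set. We obtain a piece of size $O(d)$. Its type is identified by gluing each of the fixed contexts to it and testing (P1)--(P4).
\end{proof}

The algorithm has three phases.
\begin{itemize}[nosep]
\item \emph{Phase 1.} Build a tree of clusters of $H$.
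\item \emph{Phase 2.} For every cluster, compute its windows and the type of its core.
\item \emph{Phase 3.} Run a dynamic program over sets of at most $k$ edges, and list the accepted sets.
\end{itemize}

\subsection{Algorithm - Phase 1}

Let $q=6k$.

\begin{lemma}[Cluster tree]\label{lem:clusters}
In linear time one can compute a rooted tree of connected subsets of $V(H)$, called \emph{clusters}, with the following properties.
\begin{enumerate}[nosep]
\item The top cluster is $V(H)$ and the leaves are the single nodes. Every cluster that is not a leaf is partitioned by its children, of which it has at least two.
\item Every cluster has at most $3k$ ports.
\item Let $X$ be a node set with at most $k$ boundary edges and let $C$ be a cluster. Then $X$ or its complement meets at most $q$ children of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute the decomposition of Theorem~\ref{thm:korhonen} and root it arbitrarily. For a tree node $\mu$, let $V_\mu$ be the set of nodes of $H$ that occur only in bags of the subtree of $\mu$. The clusters are the single nodes and the components of the graphs $H[V_\mu]$, with repetitions removed. Any two clusters are nested or disjoint, which gives (1). The neighbours of $V_\mu$ lie in the adhesion above $\mu$ and have degree at most three, which gives (2).

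We find the clusters bottom-up, storing each by its children and its ports. At $\mu$ we run one search on the graph formed by the nodes whose highest bag is $\mu$ and by the contracted components of the children of $\mu$. Every $V_\mu$ has at most $3k$ boundary edges, so the total time is linear.

For (3), let $C$ be a cluster with at least two nodes, and let $\mu$ be the lowest tree node such that $C$ is a component of $H[V_\mu]$. A child of $C$ is either a single node of the bag of $\mu$, or a component of $H[V_{\mu'}]$ for a child $\mu'$ of $\mu$. In the second case it has a neighbour in the bag of $\mu$.

Let $N(X)$ be the set of nodes outside $X$ with a neighbour in $X$. Apply Theorem~\ref{thm:korhonen} to $X\cup N(X)$ and $V(H)\setminus X$. It shows that one of $X$ and $V(H)\setminus X$, call it $Y$, contains at most $k$ nodes of the bag of $\mu$. At most $2k$ children of $C$ contain an end of a boundary edge of $X$. Any other child that meets $Y$ lies in $Y$ together with all its neighbours. Such a child contains or is adjacent to a bag node in $Y$, so there are at most $4k$ of them.
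\end{proof}

For a cluster $C$ that is not a leaf, let $Q_C$ be the graph obtained from $H[C]$ by contracting every child to a single node. It has maximum degree at most $3k$, and the graphs $Q_C$ have linear total size.

\subsection{Algorithm - Phase 2}\label{sec:windows}

A \emph{patch} of $C$ is a set of at most $q$ children that is connected in $Q_C$. Since $Q_C$ has bounded degree, each child lies in at most $h$ patches, for a constant $h=h(k)$. A patch is \emph{bad} if the union of its members is obstructed.

\begin{definition}[Fringe, core, window]
The \emph{fringe} of $C$ is the set of children that belong to
\begin{enumerate}[nosep]
\item[(i)] a patch whose union contains a root or an end of a port of $C$, or
\item[(ii)] a bad patch, provided that $C$ has at most $qh$ bad patches.
\end{enumerate}
The \emph{core} of $C$ is the union of the other children. The \emph{windows} of $C$ are its patches and its fringe.
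\end{definition}

The fringe has at most $(r+3k+q)hq$ members. Thus every window has constant size, and every child lies in at most $h+1$ windows. Every port of the core leads to a child in the fringe. We may therefore fix a constant $b\ge4k$ that bounds the number of ports of every cluster, every union of a patch, and every core.

Phase 2 visits the clusters bottom-up. The type of a leaf is found directly. At any other cluster $C$ we compute the type of $C$ and the types of its patches, then its fringe, and then the type of its core. By Lemma~\ref{lem:types} this takes time linear in the number of children of $C$.

The next definition describes the sets whose types can be assembled from these data. For a window $W$, we write $\bigcup W$ for the union of its members.

\begin{definition}[Tame set]
The sets $\emptyset$ and $C$ are \emph{tame} in the cluster $C$. Any other $S\subseteq C$ is tame in $C$ if there is a window $W$ of $C$ such that
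\begin{enumerate}[nosep]
\item $S\cap D$ is tame in $D$ for every $D\in W$, and
\item $S\setminus\bigcup W$ is empty, or $W$ is the fringe and $S\setminus\bigcup W$ is the core.
\end{enumerate}
We then say that $W$ \emph{supports} $S$.
\end{definition}

If $W$ supports $S$, then every edge between $S$ and $C\setminus S$ has an end in $\bigcup W$.

\begin{lemma}[Anchored sets are tame]\label{lem:tame}
Let $X\subseteq V(H)$ be connected, clean and anchored, with at most $k$ boundary edges. Then $X\cap C$ is tame in $C$ for every cluster $C$.
\end{lemma}
\begin{proof}
We use induction from the leaves. We may assume that $\emptyset\ne X\cap C\ne C$, and it suffices to find a window that satisfies condition 2. By Lemma~\ref{lem:clusters} there are two cases.

\textbf{$X$ meets at most $q$ children of $C$.}
If $X\subseteq C$, then these children form a patch, because $X$ is connected. This patch is the required window. Otherwise every component of $H[X\cap C]$ has an edge leaving $C$. The children met by such a component form a patch as in (i). Hence $X\cap C$ lies within the fringe.

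\textbf{The complement of $X$ meets at most $q$ children of $C$.}
Since $X$ is clean, every bad patch includes one of these children. So $C$ has at most $qh$ bad patches, and all of them lie in the fringe.

Let $K$ be a component of $H[C\setminus X]$. The children met by $K$ form a patch. If $K$ has an edge leaving $C$, this patch is as in (i). Otherwise $K$ is an entire outside component of $X$. It then contains a root or is obstructed, so the patch is as in (i) or (ii). Hence $C\setminus X$ lies within the fringe, and $X$ contains the whole core.
\end{proof}

\subsection{Algorithm - Phase 3}

The dynamic program has to examine both a region and its outside components. For this reason it runs over sets of boundary edges, and it records what each subset of these edges encloses on either side.

A \emph{marking} of a cluster $C$ assigns distinct edges of $H[C]$, each with an orientation, to some of the labels $1,\dots,k$. A nonempty marking $\beta$ \emph{bounds} a set $S\subseteq C$ if the marked edges are exactly the edges between $S$ and $C\setminus S$, all oriented away from $S$. Since $C$ is connected, $\beta$ bounds at most one set. Every port of $S$ is a marked edge or a port of $C$. We name it by its label or by its number among the ports of $C$, respectively.

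If $\beta$ bounds a set $S$ that is tame in $C$, its \emph{value} $\val_C(\beta)$ consists of the names of the ports of $S$ and of the type of $S$, with the ports ordered by name. Otherwise $\val_C(\beta)=\bot$.

A \emph{variant} of $\beta$ is obtained by restricting $\beta$ to a nonempty set of its labels, and then either keeping all orientations or reversing all of them. The \emph{state} of $\beta$ consists of its set of labels and of the values of all its variants. The number of possible states is constant.

A marking of $C$ induces a marking of each child. Its \emph{configuration} records the marked edges that join two different children, with their labels and orientations. It also records each child whose induced marking is nonempty, with the state of that marking.

\begin{lemma}[Transitions]\label{lem:transition}
The state of a nonempty marking of $C$ is determined by its configuration, and can be computed from it in constant time.
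\end{lemma}
\begin{proof}
Let $\gamma$ be a variant of the marking. The configuration gives the edges of $\gamma$ between children. It also gives $\val_D(\gamma_D)$ for each child $D$ on which $\gamma$ induces a nonempty marking $\gamma_D$.

Suppose that $\gamma$ bounds a tame set $S$. A window that supports $S$ includes a child containing an end of a marked edge. There are constantly many such windows, and we try each of them. For a window $W$, we require that every child $D$ with nonempty $\gamma_D$ belongs to $W$ and has $\val_D(\gamma_D)\ne\bot$. For such a child, $S\cap D$ must be the set bounded by $\gamma_D$. Every other child in $W$ is connected and contains no marked edge, so it lies inside $S$ or outside $S$. We try both options for each of these children, and also for the core if $W$ is the fringe. All remaining children lie outside $S$.

Each choice describes a tame set. The values $\val_D(\gamma_D)$ name the ports of $D$ whose end in $D$ lies in this set. So for every edge between two children that has an end in $\bigcup W$, we know which of its ends lie in the set. No other edge between children leaves the set. We can therefore check in constant time whether $\gamma$ bounds it. If some choice passes this check, Lemma~\ref{lem:types} gives the type of the set, and hence $\val_C(\gamma)$. If none does, then $\val_C(\gamma)=\bot$.
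\end{proof}

A cluster with $d$ children can have on the order of $d^k$ configurations, so we restrict the markings that we generate. Call a nonempty marking of $C$ \emph{local} if two conditions hold. There is a window $W$ such that every marked edge has an end in $\bigcup W$. And all nonempty markings induced on the children are local. By induction, \emph{a marking that bounds a tame set is local}.

The first condition depends only on the configuration. Only $O(d)$ configurations satisfy it, and they can be listed in time $O(d)$ by going through the windows. A configuration fits only constantly many windows, so repetitions are easily avoided.

Let $M(C,\sigma)$ be the set of local markings of $C$ with state $\sigma$. By Lemma~\ref{lem:transition}, it is a disjoint union with one term for each listed configuration that yields $\sigma$. That term is the Cartesian product of the marked edges fixed by the configuration and of the sets $M(D,\sigma_D)$, for the children $D$ and states $\sigma_D$ that it records.

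Phase 3 builds these expressions bottom-up as a circuit of linear size. Its inputs are single labelled oriented edges, and its gates are disjoint unions and products. We omit every gate that represents the empty set, and we replace every gate that has just one argument by that argument.

\begin{lemma}[Listing]\label{lem:listing}
If a gate represents $\ell$ markings, they can be listed in time $O(\ell)$.
\end{lemma}
\begin{proof}
All markings of a gate use the same labels, say $j$ of them. We compute a linked list of these markings recursively. We claim that this takes time at most $c_j(2\ell-1)$, for suitable constants $c_1\le\dots\le c_k$.

A union has $t\ge2$ arguments, whose lengths sum to $\ell$. Computing and concatenating their lists takes time at most $c_j(2\ell-t)+O(t)$. A product has between $2$ and $k$ arguments, each with fewer than $j$ labels and at most $\ell$ markings. It takes time at most $2kc_{j-1}\ell+O(\ell)$. Both bounds are at most $c_j(2\ell-1)$ if $c_j$ is large enough.
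\end{proof}

\subsection{Correctness and running time}

At the top cluster $V(H)$, we \emph{accept} a marking $\beta$ if
\begin{enumerate}[nosep]
\item[(A1)] $\beta$ bounds a tame set that is connected, is clean, and satisfies (P4), and
\item[(A2)] no reversed variant of $\beta$ bounds a tame set that is connected, is clean, and contains no root.
\end{enumerate}
Both conditions depend only on the state of $\beta$. The algorithm lists $M(V(H),\sigma)$ for every accepted state $\sigma$. It reports the tails of the marked edges whenever the labels are $1,2,\dots$ in a fixed order of the edges of $H$. In this way each set is reported once.

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
Suppose that $\beta$ bounds a connected set $X$ in $V(H)$. We first show that the connected sets bounded by reversed variants of $\beta$ are exactly the outside components of $X$. Each outside component is bounded by such a variant. Conversely, let a connected set $Z$ be bounded by one. No boundary edge of $Z$ has both ends in $X$, so $X$ lies inside $Z$ or outside $Z$. The boundary edges of $Z$ point from $Z$ into $X$. Hence $X$ lies outside $Z$, and $Z$ is an outside component of $X$.

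\textbf{(Completeness.)}
Let $X$ be a clean anchored region that has at most $k$ endpoints and satisfies $\mathcal P$, viewed as a subset of $V(H)$. Let $\beta$ be a marking that bounds it. By Lemma~\ref{lem:tame}, $X$ is tame. So $\beta$ is local and satisfies (A1). Condition (A2) holds because $X$ is anchored. Hence $X$ is reported.

\textbf{(Soundness.)}
Let $\beta$ be accepted and let $X$ be the set that it bounds. By (A1), it only remains to show that $X$ is anchored. Suppose that an outside component $Z$ of $X$ is clean and contains no root. The complement of $Z$ is connected and contains all roots, of which there is at least one. So $Z$ is itself anchored, and it has at most $k$ boundary edges. By Lemma~\ref{lem:tame}, $Z$ is tame. This contradicts (A2).

\textbf{(Running time.)}
The degree reduction, Phases 1 and 2, and the construction of the circuit take time $O(n+m)$. Each reported region is bounded by at most $k!$ markings. By Lemma~\ref{lem:listing}, the accepted markings are listed in time $O(L)$.
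\end{proof}

The circuit is a representation of linear size of all the reported regions, even when their number is superlinear.

\section{The $k$-bubble finding algorithm}\label{sec:algorithm}

We take the bare nodes and the cycloids as obstructions, so that the clean regions with at most $k$ endpoints are the $k$-bubbloids. We let $\mathcal P$ be minimality.

This property is testable. The condition of Lemma~\ref{lem:minimal} is MSO-definable, since it only involves counting up to $k$. To check it, give every inner edge capacity one and every outer edge infinite capacity. For each partition of $\partial X$ into two nonempty parts, test whether the maximum flow between the parts within $X$ exceeds the size of the smaller part. This takes at most $k$ augmentations per partition.

It remains to choose roots that account for the large outside components permitted by Definition~\ref{def:bubble}(d).

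\begin{lemma}[Roots and sizes]\label{lem:landmarks}
In linear time one can find a nonempty set $R$ of at most $2k+2$ nodes that meets every region with at most $k$ endpoints and at least $n$ nodes. After the same preprocessing, the size of a region with at most $k$ endpoints can be computed from its endpoints in constant time.
\end{lemma}
\begin{proof}
Number the nodes $1,\dots,2n$ in preorder of a rooted spanning tree of $B$, so that every subtree is an interval. Let $Z$ be a region with at most $k$ endpoints. Up to an additive constant $0$ or $1$, the indicator function of $Z$ is a signed sum of indicator functions of subtrees. There is one term for each tree edge on the boundary of $Z$, and its sign is positive exactly when the lower end of that edge lies in $Z$.

It follows that $Z$ is a union of at most $k+1$ intervals. Let $R$ consist of the nodes whose number is a multiple of $\lceil n/(k+1)\rceil$. If $|Z|\ge n$, then one of the intervals meets $R$. The same signed sum gives $|Z|$ modulo $2n$ from the sizes of the subtrees, and $0<|Z|<2n$.
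\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $R$ by Lemma~\ref{lem:landmarks}. An outside component of a $k$-bubble is obstructed or has at least $n$ nodes, so every $k$-bubble is anchored. By Theorem~\ref{thm:count} there are $O(n)$ minimal anchored $k$-bubbloids, and hence $O(n)$ $k$-bubbles. By Theorem~\ref{thm:framework}, the minimal anchored $k$-bubbloids are listed in time $O(n+m)$. The algorithm produces each of them together with the state of its marking.

We must discard the listed regions that have a hole. Let $Z$ be a hole of a listed region $X$. The complement of $Z$ is a region with at most $k$ endpoints and more than $n$ nodes, so it contains a root. Thus $Z$ is anchored, and by Lemma~\ref{lem:tame} it is tame.

Consequently, $X$ has a hole if and only if some reversed variant of its marking bounds a tame, connected, clean set with fewer than $n$ nodes of $B$. The state tells us which variants bound a tame, connected, clean set, and Lemma~\ref{lem:landmarks} gives the sizes of these sets. The test takes constant time per region, and the regions that remain are exactly the $k$-bubbles.
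\end{proof}

The threshold of one half in Definition~\ref{def:bubble}(d) is a convention. For any fixed $0<\varepsilon\le1/2$, the same proof applies if holes are required to have fewer than an $\varepsilon$-fraction of the nodes, with $O(k/\varepsilon)$ roots.

\begin{thebibliography}{99}\small

\bibitem[Amarilli et~al.(2017)]{amarilli}
A.~Amarilli, P.~Bourhis, L.~Jachiet, and S.~Mengel. A circuit-based approach to efficient enumeration. In \emph{ICALP}, 2017.

\bibitem[Bhat et~al.(2025)]{bhat}
S.~G. Bhat, D.~Mahajan, and C.~Jain. Billi: provably accurate and scalable bubble detection in pangenome graphs. bioRxiv 2025.11.21.689636, 2025.

\bibitem[Bonzini and Pozzi(2007)]{bonzini}
P.~Bonzini and L.~Pozzi. Polynomial-time subgraph enumeration for automated instruction set extension. In \emph{DATE}, 2007.

\bibitem[Chalermsook et~al.(2021)]{chalermsook}
P.~Chalermsook, S.~Das, Y.~Kook, B.~Laekhanukit, Y.~P. Liu, R.~Peng, M.~Sellke, and D.~Vaz. Vertex sparsification for edge connectivity. In \emph{SODA}, 2021.

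\bibitem[Courcelle(1990)]{courcelle}
B.~Courcelle. The monadic second-order logic of graphs I: recognizable sets of finite graphs. \emph{Information and Computation}, 85:12--75, 1990.

\bibitem[Cygan et~al.(2015)]{cyganbook}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[Cygan et~al.(2019)]{cyganbisection}
M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. Minimum bisection is fixed-parameter tractable. \emph{SIAM Journal on Computing}, 48:417--450, 2019.

\bibitem[Erd\H{o}s and Rado(1960)]{erdos}
P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{Journal of the London Mathematical Society}, 35:85--90, 1960.

\bibitem[Fellows and Langston(1989)]{fellows}
M.~R. Fellows and M.~A. Langston. An analogue of the Myhill--Nerode theorem and its use in computing finite-basis characterizations. In \emph{FOCS}, 1989.

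\bibitem[G\"artner et~al.(2018)]{gartner}
F.~G\"artner, L.~M\"uller, and P.~F. Stadler. Superbubbles revisited. \emph{Algorithms for Molecular Biology}, 13:16, 2018.

\bibitem[Harviainen et~al.(2026)]{harviainen}
J.~Harviainen, F.~Sena, C.~Moumard, A.~Politov, S.~Schmidt, and A.~I. Tomescu. Scalable computation of ultrabubbles in pangenomes by orienting bidirected graphs. bioRxiv 2026.03.28.714704, 2026.

\bibitem[Korhonen(2025)]{korhonen}
T.~Korhonen. Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more. In \emph{STOC}, 2025. arXiv:2411.02658.

\bibitem[Kundjee and Khan(2026)]{kundjee}
J.~Kundjee and S.~Khan. Maintaining superbubbles in growing pangenome graphs using incremental DFS. arXiv:2612.03311, 2026.

\bibitem[Li et~al.(2024)]{li}
H.~Li, M.~Marin, and M.~R. Farhat. Exploring gene content with pangene graphs. \emph{Bioinformatics}, 40:btae456, 2024.

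\bibitem[Lokshtanov et~al.(2018)]{lokshtanov}
D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Reducing CMSO model checking to highly connected graphs. In \emph{ICALP}, 2018.

\bibitem[Marx(2006)]{marx}
D.~Marx. Parameterized graph separation problems. \emph{Theoretical Computer Science}, 351:394--406, 2006.

\bibitem[Onodera et~al.(2013)]{onodera}
T.~Onodera, K.~Sadakane, and T.~Shibuya. Detecting superbubbles in assembly graphs. In \emph{WABI}, 2013.

\bibitem[Paten et~al.(2018)]{paten}
B.~Paten, J.~M. Eizenga, Y.~M. Rosen, A.~M. Novak, E.~Garrison, and G.~Hickey. Superbubbles, ultrabubbles, and cacti. \emph{Journal of Computational Biology}, 25:649--663, 2018.

\bibitem[Pilipczuk et~al.(2022)]{pilipczuk}
M.~Pilipczuk, N.~Schirrmacher, S.~Siebertz, S.~Toru\'nczyk, and A.~Vigny. Algorithms and data structures for first-order logic with connectivity under vertex failures. In \emph{ICALP}, 2022.

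\bibitem[Robertson and Seymour(1991)]{robertson}
N.~Robertson and P.~D. Seymour. Graph minors X: obstructions to tree-decomposition. \emph{Journal of Combinatorial Theory, Series B}, 52:153--190, 1991.

\bibitem[Rosen et~al.(2017)]{rosen}
Y.~Rosen, J.~Eizenga, and B.~Paten. Describing the local structure of sequence graphs. In \emph{Algorithms for Computational Biology}, 2017.

\bibitem[Schmidt et~al.(2026)]{schmidt}
S.~Schmidt, J.~Harviainen, C.~Moumard, A.~Politov, F.~Sena, and A.~I. Tomescu. Computing ultrabubbles in linear time by reduction to weak superbubbles in the double covering graph. arXiv:2605.13074, 2026.

\bibitem[Sena et~al.(2026)]{sena}
F.~Sena, A.~Politov, C.~Moumard, M.~Cairo, R.~Rizzi, M.~C\'aceres, S.~Schmidt, J.~Harviainen, and A.~I. Tomescu. Identifying bubble-like subgraphs in linear-time via a unified SPQR-tree framework. arXiv:2604.08071, 2026.

\bibitem[Tomon(2026)]{tomon}
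I.~Tomon. Cross-free families have linear size. arXiv:2603.05443, 2026.

\bibitem[Zisis and S{\ae}trom(2026)]{zisis}
A.~E. Zisis and P.~S{\ae}trom. A rooted tree framework for linear time ultrabubble detection. arXiv:2609.14852, 2026.

\end{thebibliography}

\end{document}
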